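\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{{\mathfrak g}}
\newtheorem{construction}{Construction}

\begin{document}
\pagestyle{plain}

\title{Cubic vectorial bent functions with non-weakly regular components in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Carlet and Kholosha found cubic bent functions from $\F_3^{4k}$ to $\F_3^{k}$ none of whose components is weakly regular. We ask how large the output dimension $m$ of such a function in $n$ variables can be. In the first part of the paper, we show that the Hessian determinant decides both the bentness and the weak regularity of a cubic function in odd characteristic, and that every cubic bent function has a bent dual.

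In the second part, for every odd prime $p$ and every $k$, we construct a cubic bent function from $\F_p^{4k}$ to $\F_p^{2k}$ with no weakly regular component. The output dimension is optimal for $k=1$ and $p\geq5$. For arbitrary $n$ we reach $m=n/2-O(\log n)$. We then show that non-weakly regular components occur well beyond $m=n/2$. There are bent functions from $\F_p^{4k}$ to $\F_p^{3k}$ for which all but a fraction less than $p^{-k}$ of the components are not weakly regular, and not even dual-bent. There are also cubic functions with non-weakly regular components and $m=3k-1$, for $k\geq2$.
\end{abstract}

\section{Introduction}
Bent functions, defined by Rothaus \cite{Ro76} in characteristic two and by Kumar, Scholtz and Welch \cite{KSW} in general, have Walsh coefficients of constant modulus. In odd characteristic each coefficient also carries a sign. For the classical families this sign is constant, and the function is then called weakly regular. Infinite classes with a varying sign go back to \cite{CMM12}, and vectorial bent functions with such components to \cite{CMP20}. These are secondary constructions. Carlet and Kholosha \cite{CK} gave a primary one, with $p=3$, algebraic degree three, $n=4k$ inputs and $m=k$ outputs, in which no component is weakly regular. The natural benchmark for $m$ is $n/2$, which is Nyberg's bound \cite{Ny91} for functions with regular components. The earlier constructions known to us stay strictly below it (see Subsection~\ref{ssec:constr}).

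The first part of this paper describes the dual and the weak regularity of an arbitrary cubic bent function (Theorem~\ref{th:hess}). The second part contains the constructions. Our main result, Theorem~\ref{th:main}, reaches $m=n/2$ with cubic functions and only non-weakly regular components, for all $n=4k$ and all odd $p$. Theorem~\ref{th:all} covers every $n$ with a logarithmic loss. Theorem~\ref{th:beyond} reaches $m=3n/4$, at the price of a vanishing proportion of weakly regular components. Theorem~\ref{th:opt} shows that for $n=4$ and $p\geq5$ the main result is optimal. We do not determine the largest possible $m$ for general $n$.

\section{Preliminaries}
We fix the notation and recall the character sums that are needed. We then review the known constructions and state the one on which our results rest.

\subsection{Definitions and Basic Properties}
Throughout, $p$ is an odd prime, $q=p^k$ and $\omega=e^{2\pi i/p}$. The trace from $\F_{p^k}$ to $\F_{p^r}$ is $\Tr^k_r$, and $\Tr_k=\Tr^k_1$. The quadratic character of $\F_q$ is $\eta_q$, and $\g_q=\sum_{t\in\F_q}\omega^{\Tr_k(t^2)}$ is the Gauss sum, so that $\g_q^2=\eta_q(-1)q$.

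Let $V$ be an $n$-dimensional $\F_p$-space with an inner product. A function $f:V\to\F_p$ is \emph{bent} if $W_f(u)=\sum_{v\in V}\omega^{f(v)-u\cdot v}$ has modulus $p^{n/2}$ for all $u$. By \cite{KSW}, we then have
\[W_f(u)=\varepsilon_f(u)\,\g_p^n\,\omega^{f^*(u)},\qquad \varepsilon_f(u)=\pm1,\]
where $f^*:V\to\F_p$ is the \emph{dual} of $f$. We call $f$ \emph{weakly regular} if $\varepsilon_f$ is constant, \emph{regular} if $\varepsilon_f\g_p^n=p^{n/2}$, and \emph{dual-bent} if $f^*$ is bent. By Fourier inversion, the dual of a weakly regular bent function is weakly regular bent.

An \emph{$(n,m)$-function} is a map $F:V\to\F_p^m$. Its \emph{components} are the functions $\lambda\cdot F$ with $\lambda\neq0$, and $F$ is bent if they all are. \emph{Cubic} means of algebraic degree three.

Let $M(v)=v^TAv$ be a quadratic form on $\F_q^d$, with $A$ symmetric and nonsingular. Diagonalizing $A$ and completing squares gives
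\begin{equation}\label{eq:quad}
\sum_{v\in\F_q^d}\omega^{\Tr_k(M(v)-u^Tv)}=\eta_q(\det A)\,\g_q^d\,\omega^{-\Tr_k(u^TA^{-1}u)/4}.
\end{equation}
In particular, quadratic bent functions are weakly regular. Hence a non-weakly regular bent function of degree at most three is cubic.

Fix $\theta\in\F_{q^2}^*$ with $\theta^q=-\theta$. For $w\in\F_{q^2}$ write $\bar w=w^q$, $\N(w)=w\bar w$ and $w=\re w+\theta\im w$ with $\re w,\im w\in\F_q$. Note that $\im(\theta w)=\re w$.

\begin{lemma}\label{le:weil}
Let $s$ be an odd prime power, and let $\gamma\in\F_{s^j}$ have degree $d>1$ over $\F_s$. If $j/d$ is odd and $s>(j-1)^2$, then $\eta_{s^j}(\gamma+t)$ takes both values $\pm1$ as $t$ runs through $\F_s$. If $j=2$, the sum of these values is $-1$.
\end{lemma}
\begin{proof}
Let $P$ be the minimal polynomial of $-\gamma$ over $\F_s$. The norm of $\gamma+t$ is $P(t)^{j/d}$, so $\eta_{s^j}(\gamma+t)=\eta_s(P(t))\neq0$. Weil's bound \cite[Theorem~5.41]{LN} gives $|\sum_t\eta_s(P(t))|\leq(d-1)\sqrt s<s$. For $d=2$ the sum is $-1$ by \cite[Theorem~5.48]{LN}.\qed
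\end{proof}

\subsection{Constructions}\label{ssec:constr}
Three secondary constructions are known to give vectorial bent functions with non-weakly regular components \cite{CMP20,CM24}. The generalized Maiorana--McFarland and Rothaus constructions add at least $2m$ variables to bent functions with $m$ outputs, so they need $n\geq3m$. The recent work \cite{Pe26} is in this range. The partial spread functions of \cite{KP26} are non-weakly regular in some cases, but that construction is for $m=1$.

The third construction is the semi-direct sum $G_1(x+h(y))+G_2(y)$ of \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMP16}. It requires $G_1$ and all functions $\lambda\cdot G_2+u\cdot h$ with $\lambda\neq0$ to be bent, so $n\geq2m$. If $n=2m$, each derivative $G_2(y+a)-G_2(y)$ with $a\neq0$ is a bijection, and this forces $h$ to be affine. With weakly regular ingredients, a non-weakly regular component therefore needs $n>2m$. Table~\ref{ta:1} compares our results with \cite{CK}. Our functions are explicit, but we do not claim a trinomial trace form like the one in \cite{CK}.

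\begin{table}[h]
\caption{Bent $(n,m)$-functions with non-weakly regular components}\label{ta:1}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l|c|l}
\hline
&$p$&\ dimensions&degree&\ not weakly regular\\
\hline
\cite{CK}&$3$&\ $(4k,k)$&3&\ all components\\
Theorem~\ref{th:main}\ &odd&\ $(4k,2k)$&3&\ all components\\
Theorem~\ref{th:all}&odd&\ $n\geq2m+O(\log m)$\ &3&\ all components\\
Theorem~\ref{th:beyond}&odd&\ $(4k,3k)$&4&\ all but $p^{2k}-1$\\
Theorem~\ref{th:beyond}&odd&\ $(4k,3k-r)$, suitable $r\mid k$\ &3&\ all but $p^{2k}-1$\\
\hline
\end{tabular}
\end{table}

We keep the change of variables behind the semi-direct sum, but we do not require the function to split as a sum. This removes the restriction $n>2m$. A \emph{quadratic map} is a map whose coordinates are quadratic forms.

\begin{construction}\label{co:shift}
Let $E$ be a subspace of $V$. Let $Q:V\to\F_p^m$ and $h:V\to E$ be quadratic maps with $h(v+e)=h(v)$ for all $v\in V$ and $e\in E$. Put
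\[F(v)=Q(v+h(v)).\]
For a component $f=\lambda\cdot F$ and $u\in V$, we have
\begin{equation}\label{eq:shift}
W_f(u)=W_{\lambda\cdot Q+u\cdot h}(u).
\end{equation}
Thus $f$ is bent if all the quadratic forms $\lambda\cdot Q+u\cdot h$ are nondegenerate, and its signs are then the signs of these forms. The degree of $f$ is at most four, and at most three if $\lambda\cdot Q$ vanishes on $E$.
\end{construction}
\begin{proof}
The map $v\mapsto v'=v+h(v)$ has the inverse $v'\mapsto v'-h(v')$. Substituting in the definition of $W_f(u)$ gives (\ref{eq:shift}). In the expansion of $f$, the only term of degree four is $\lambda\cdot Q(h(v))$.\qed
\end{proof}

\section{Cubic Bent Functions and Their Duals}
In \cite{CK}, cubic bent functions are characterized by their constant second-order derivatives. Part (i) of the next theorem is a matrix form of that criterion. Parts (ii) and (iii) appear to be new.\footnote{The December 2025 version of \cite{CK} tests weak regularity by a symmetry $W_{D_cf}(b)=W_{D_cf}(-b)$, where $D_cf(x)=f(x+c)-f(x)$. This symmetry fails for the weakly regular function $\Tr_n(x^2)$, for which $W_{D_cf}$ is supported on $\{2c\}$. Our proofs use no result of \cite{CK}.}

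Let $f$ be a polynomial of degree at most three on $V=\F_p^n$. Let $H_x=(\partial_i\partial_jf(x))$ be its Hessian, viewed as a symmetric bilinear form. Then
\begin{equation}\label{eq:taylor}
f(x+a)+f(x-a)=2f(x)+H_x(a,a),\qquad H_x=B+T(x,\cdot,\cdot),
\end{equation}
where $B=H_0$ and $T$ is the symmetric trilinear form of third partial derivatives. Both identities also hold for $p=3$.

\begin{theorem}\label{th:hess}
Let $f:\F_p^n\to\F_p$ have degree at most three.
\begin{enumerate}
\item[(i)] $f$ is bent if and only if $\det H_x\neq0$ for every $x$.
\item[(ii)] If $f$ is bent, then it is dual-bent, and
$W_{f^*}(-x)=\eta_p(\det(-2H_x))\,\g_p^n\,\omega^{f(x)}$.
\item[(iii)] If $f$ is bent, then it is weakly regular if and only if $\eta_p(\det H_x)$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Write the two summation variables in $W_f(u)^2$ as $x+a$ and $x-a$. By (\ref{eq:taylor}),
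\begin{equation}\label{eq:square}
W_f(u)^2=\sum_x\Gamma(x)\,\omega^{2f(x)-2u\cdot x},\qquad\Gamma(x)=\sum_a\omega^{H_x(a,a)}.
\end{equation}
If $H_x$ has corank $c(x)$, then $|\Gamma(x)|^2=p^{n+c(x)}$. Parseval's identity gives
\[\sum_u|W_f(u)|^4=p^{2n}\sum_xp^{c(x)}.\]
Since $\sum_u|W_f(u)|^2=p^{2n}$, the function $f$ is bent exactly when the left side equals $p^{3n}$. This proves (i).

Let $f$ be bent. Then $\Gamma(x)=\eta_p(\det H_x)\g_p^n$ and $W_f(u)^2=\g_p^{2n}\omega^{2f^*(u)}$. Inverting (\ref{eq:square}), we get
\[\g_p^n\sum_u\omega^{2f^*(u)+2u\cdot x}=p^n\eta_p(\det H_x)\,\omega^{2f(x)}.\]
Apply the automorphism of $\mathbb Q(\omega)$ that sends $\omega^2$ to $\omega$. It sends $\g_p$ to $\eta_p(2)\g_p$. As $p=\eta_p(-1)\g_p^2$, this gives (ii). In particular $f^{**}(-x)=f(x)$. So $f$ is weakly regular if and only if $f^*$ is, and (iii) follows from (ii).\qed
\end{proof}

\section{Cubic Vectorial Bent Functions with No Weakly Regular Component}
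This section contains the main result and its counterpart for arbitrary input dimension. The main construction has one parameter, which the following lemma supplies.

\begin{lemma}\label{le:L}
There is an $\F_q$-linear map $L:\F_{q^2}\to\F_{q^2}$ such that
\begin{equation}\label{eq:L}
\bar w^2L(w)\notin\F_q\quad\mbox{for all }w\in\F_{q^2}^*.
\end{equation}
\end{lemma}
\begin{proof}
Take $L(w)=\alpha\bar w+\beta w$ with $\alpha,\beta\in\F_{q^2}$. Then
\[\im(\bar w^2L(w))=(\alpha\bar w^3+\beta w\bar w^2-\bar\beta w^2\bar w-\bar\alpha w^3)/(2\theta)\]
is a binary cubic form over $\F_q$ in $\re w$ and $\im w$. The linear forms $w$ and $\bar w$ are independent, so this cubic form determines $(\alpha,\beta)$. There are $q^4$ pairs and $q^4$ binary cubic forms, so every form occurs. Choose an irreducible one.\qed
\end{proof}

\begin{theorem}\label{th:main}
Let $p$ be any odd prime, let $q=p^k$, and let $L$ satisfy (\ref{eq:L}). Define $F:\F_q\times\F_q\times\F_{q^2}\to\F_{q^2}$ by
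\begin{equation}\label{eq:main}
F(x,z,w)=\Big(x+\theta z+\frac{\N(L(w))-z^2}{2}\Big)w+\theta\bar wL(w).
\end{equation}
Then $F$ is a bent $(4k,2k)$-function, and each of its components is cubic, dual-bent and not weakly regular. More precisely, the components are $f_b=\Tr_k(\im(\bar bF))$ with $b\in\F_{q^2}^*$, and
\begin{equation}\label{eq:sign}
W_{f_b}(u)=\eta_{q^2}\big(b^2+tL(b)\big)\,q^2\,\omega^{f_b^*(u)},
\end{equation}
where $t\in\F_q$ is defined by $u\cdot(x,0,0)=\Tr_k(tx)$ for all $x$.
\end{theorem}
\begin{proof}
Apply Construction~\ref{co:shift} with $E=\F_q\times\{0\}\times\{0\}$ and
\[Q=(x+\theta z)w+\theta\bar wL(w),\qquad h=(R,0,0),\qquad R=\tfrac12\big(\N(L(w))-z^2\big).\]
Since $Q$ vanishes on $E$, the degree of $F$ is at most three. The form in (\ref{eq:shift}) is $\Tr_k(M_t)$, where
\[M_t=x\im(\bar bw)+z\re(\bar bw)+\re\big(\bar b\bar wL(w)\big)+tR\]
is a quadratic form in four variables over $\F_q$.

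Write $w=sb+y\theta/\bar b$ with $s,y\in\F_q$, so that $\im(\bar bw)=y$. The variable $x$ occurs only in the term $xy$. Adding a linear form in $y,s,z$ to $x$ removes all the other terms that contain $y$. Hence $M_t$ is equivalent to $xy+P_t(s,z)$, where
\[P_t(s,z)=\Big(\re\big(\bar b^2L(b)\big)+\frac t2\N(L(b))\Big)s^2+\N(b)\,sz-\frac t2z^2.\]
The discriminant of $P_t$ is
\[\N(b)^2+2t\re\big(\bar b^2L(b)\big)+t^2\N(L(b))=\N\big(b^2+tL(b)\big),\]
and the determinant of $xy+P_t$ is this value divided by $16$.

By (\ref{eq:L}), $L(b)\neq0$ and
\[\gamma=\frac{b^2}{L(b)}=\frac{\N(b)^2}{\bar b^2L(b)}\notin\F_q.\]
Therefore $b^2+tL(b)=L(b)(\gamma+t)$ is nonzero for all $t\in\F_q$, and every $M_t$ is nondegenerate. Now (\ref{eq:sign}) follows from (\ref{eq:quad}), (\ref{eq:shift}) and $\g_q^4=q^2$. As $u$ varies, $t$ takes every value in $\F_q$. By Lemma~\ref{le:weil} with $j=2$, both signs occur. So $f_b$ is not weakly regular, and it is therefore cubic. It is dual-bent by Theorem~\ref{th:hess}.\qed
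\end{proof}

\begin{example}
If $q\equiv2\pmod3$, every element of $\F_q$ is a cube. One may then take $L(w)=\kappa\bar w$ for any non-cube $\kappa\in\F_{q^2}$.
\end{example}

\begin{example}
For $q=3$ we have $\theta^2=-1$. Take $L(w_1+\theta w_2)=w_1+\theta(w_2-w_1)$. Then $\im(\bar w^2L(w))=-(w_1^3+w_1^2w_2-w_1w_2^2+w_2^3)$ is irreducible. With $R=z^2+w_1^2-w_1w_2-w_2^2$, the function (\ref{eq:main}) is
\[\big((x+R)w_1-zw_2+w_1^2,\ \ (x+R)w_2+zw_1+w_1^2-w_1w_2+w_2^2\big).\]
\end{example}

For input dimensions not divisible by four, we use an ordinary semi-direct sum. Its ingredients are chosen so that the term of degree four disappears and every component changes sign.

\begin{theorem}\label{th:all}
Let $m,r\geq1$ with $p^r>(m+1)^2$. For every $n\geq2m+5r-2$, there is a cubic bent $(n,m)$-function with no weakly regular component. In particular, $n\geq2m+3$ suffices when $p>(m+1)^2$, and $n\geq2m+10\log_p(m+1)+3$ suffices for every odd $p$.
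\end{theorem}
\begin{proof}
Let $j$ be the least odd integer with $(j-1)r\geq m$. Put $n_2=jr$ and $n_1=n-n_2$. Then
\[j-1\leq m+1,\qquad m+r\leq n_2\leq m+3r-1,\qquad n_1\geq m+2r-1.\]
Write $\F_{p^{n_1}}=\F_p(\xi)$, and let $E$ be the span of $1,\xi,\dots,\xi^{r-1}$. The squares of the elements of $E$ span a space of dimension at most $2r-1$. So there are linearly independent $\alpha_1,\dots,\alpha_m\in\F_{p^{n_1}}$ such that $\Tr_{n_1}(\alpha_ix^2)=0$ on $E$. Choose $\beta_1,\dots,\beta_m\in\F_{p^{n_2}}$ linearly independent over $\F_p$ modulo $\F_{p^r}$. Choose a linear isomorphism $\iota:\F_{p^r}\to E$, and put $h(y)=\iota(\Tr^{n_2}_r(y^2))$. Define $F$ on $\F_{p^{n_1}}\times\F_{p^{n_2}}$ by its coordinates
\[F_i(x,y)=\Tr_{n_1}\big(\alpha_i(x+h(y))^2\big)+\Tr_{n_2}(\beta_iy^2),\qquad1\leq i\leq m.\]

This is an instance of Construction~\ref{co:shift}, of degree at most three. For a fixed component, the forms in (\ref{eq:shift}) are
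\[\Tr_{n_1}(\alpha x^2)+\Tr_{n_2}\big((\beta+t)y^2\big),\qquad t\in\F_{p^r},\]
where $\alpha\neq0$ and $\beta\notin\F_{p^r}$, and every $t$ occurs. These forms are nondegenerate. By (\ref{eq:quad}), their signs are $\eta_{p^{n_2}}(\beta+t)$ up to a constant factor. Since $j$ is odd and $p^r>(j-1)^2$, Lemma~\ref{le:weil} shows that both signs occur. For the last assertion, take $r=\lfloor2\log_p(m+1)\rfloor+1$.\qed
\end{proof}

\section{Non-Weakly Regular Components Beyond Half the Dimension}
Construction~\ref{co:shift} is not limited to $m\leq n/2$. In the next theorem, the weakly regular components can be confined to a subspace of dimension $n/2$, while $m=3n/4$. In part (iii), the dual is reduced to a twisted Gauss sum, as in \cite{CMP16}. A congruence then settles the modulus of this sum for all $q$.

\begin{theorem}\label{th:beyond}
Let $q=p^k$, let $r$ divide $k$, and let $\nu$ be a nonsquare in $\F_{q^2}$. Put $\phi(y)=\Tr^k_r(\N(y))$, and define $G=(G_1,G_2):\F_{q^2}^2\to\F_q\times\F_{q^2}$ by
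\[G_1(x,y)=\N(x+\phi(y))+\re(\nu y^2),\qquad G_2(x,y)=(x+\phi(y))\,\bar y.\]
Denote its components by $f_{a,c}=\Tr_k(aG_1+2\re(\bar cG_2))$, where $a\in\F_q$ and $c\in\F_{q^2}$ are not both zero.
\begin{enumerate}
\item[(i)] $G$ is a bent $(4k,3k)$-function, and the components $f_{0,c}$ are regular.
\item[(ii)] For each $a\neq0$, some $f_{a,c}$ is not weakly regular. If $p^r>(2k/r-1)^2$, in particular if $r=k$, no $f_{a,c}$ with $a\neq0$ is weakly regular.
\item[(iii)] If $r=k$, no $f_{a,c}$ with $a\neq0$ is dual-bent.
\item[(iv)] If $r<k$, the $f_{a,c}$ with $\Tr^k_r(a)=0$ are the components of a cubic bent $(4k,3k-r)$-function.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Construction~\ref{co:shift} with $E=\F_{p^r}\times\{0\}$, $h=(\phi(y),0)$ and $Q=(\N(x)+\re(\nu y^2),x\bar y)$. The forms in (\ref{eq:shift}) are $\Tr_k(M_t)$, where
\[M_t=a\N(x)+2\re(\bar cx\bar y)+a\re(\nu y^2)+t\N(y),\]
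and $t$ runs through $\F_{p^r}$. Let $A_t$ be the matrix of $M_t$ in the coordinates $\re x,\im x,\re y,\im y$.

Suppose first that $a=0$ and $c\neq0$. Then $M_t$ vanishes on the plane $y=0$, and it pairs this plane nondegenerately with the plane $x=0$. So $\det A_t$ is a nonzero square, and $f_{0,c}$ is regular bent.

Now let $a\neq0$, and put $\tau=t-\N(c)/a$. Completing the norm gives
\[M_t=a\N(x+cy/a)+\tau\N(y)+\re(a\nu y^2).\]
Let $\delta=\theta^2$ and $\mu=\mu_1+\theta\mu_2$. The binary form $\tau\N(y)+\re(\mu y^2)$ has determinant
\[\begin{vmatrix}\tau+\mu_1&\delta\mu_2\\ \delta\mu_2&\ \delta(\mu_1-\tau)\end{vmatrix}=-\delta\big(\tau^2-\N(\mu)\big).\]
Consequently,
\begin{equation}\label{eq:det}
\det A_t=\delta^2a^2\big(\tau^2-a^2\N(\nu)\big).
\end{equation}
This is nonzero because $\N(\nu)$ is a nonsquare in $\F_q$. Part (i) follows.

Take $\vartheta\in\F_{q^2}\setminus\F_q$ with $\vartheta^2=\N(\nu)$. By (\ref{eq:det}), the sign of $M_t$ is $\eta_{q^2}(\tau+a\vartheta)$ up to a constant factor. The sum of $\eta_{q^2}(\tau+a\vartheta)$ over $\tau\in\F_q$ is $-1$, which is not divisible by $p$. So the sign is nonconstant on some coset of $\F_{p^r}$ in $\F_q$. Since $-\N(c)/a$ takes all values in $\F_q$, the first assertion of (ii) follows.

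For the second assertion, put $\gamma=a\vartheta-\N(c)/a$ and $j=2k/r$. The degree $d$ of $\gamma$ over $\F_{p^r}$ divides $j$. It does not divide $j/2$, because $\gamma\notin\F_q$. Hence $j/d$ is odd, and Lemma~\ref{le:weil} applies.

To prove (iii), identify $\F_{q^2}^2$ with $\F_q^4$, with inner product $\Tr_k(u^Tv)$. Let $e$ be the vector with $x=1$ and $y=0$, and write $f=f_{a,c}$. Then $M_t(e)=a$, and by (\ref{eq:quad}),
\[f^*(u)=-\Tr_k(u^TA_t^{-1}u)/4,\qquad t=u^Te.\]
For fixed $t$, the vectors $u$ with $u^Te=t$ are $u=2A_t\big(v+\frac{t}{2a}e\big)$, where $v$ runs through the orthogonal complement of $e$ with respect to $A_t$. For such $u$ we have $f^*(u)=-\Tr_k(M_t(v)+t^2/(4a))$. Summing over $v$ by (\ref{eq:quad}), we obtain
\[W_{f^*}(0)=\eta_q(-a)\,\g_q^3\,S,\qquad S=\sum_{t\in\F_q}\eta_q(\det A_t)\,\omega^{-\Tr_k(t^2/(4a))}.\]
Modulo $1-\omega$ in $\mathbb Z[\omega]$, both $S$ and its complex conjugate are congruent to $\sum_t\eta_q(\det A_t)=-1$, while $q\equiv0$. Hence $|S|^2\neq q$, and $f^*$ is not bent.

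Finally, on $E$ the component of $Q$ indexed by $(a,c)$ equals $\Tr_r(x^2\Tr^k_r(a))$. It vanishes when $\Tr^k_r(a)=0$, and then $f_{a,c}$ has degree at most three. These pairs $(a,c)$ form a space of dimension $3k-r$. If $r<k$, this space contains a non-weakly regular component by (ii), and that component is cubic.\qed
\end{proof}

With $r=1$ we obtain, for all odd $p$ and all $k\geq2$, a cubic bent $(4k,3k-1)$-function with non-weakly regular components. With $k=r\lfloor p^{r/2}/2\rfloor$ and $r\to\infty$ we obtain, for each fixed $p$, cubic bent functions with $m=3n/4-O(\log n)$ that have exactly $p^{n/2}-1$ weakly regular components.

\section{Optimality in Four Variables}
We now show that Theorem~\ref{th:main} with $k=1$ has the smallest possible input dimension and, for $p\geq5$, the largest possible output dimension. We use repeatedly that a homogeneous polynomial of degree at most $p$ that vanishes on $\F_p^n$ is zero. Indeed, the unit vectors exclude the monomials $x_i^p$, and all other monomials are reduced.

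In the two lemmas, $f$ is a bent function of degree at most three on $V=\F_p^n$. With the notation of (\ref{eq:taylor}), put $T_x=T(x,\cdot,\cdot)$ and $K=\{e\in V:T_e=0\}$. The first lemma is a finite-field case of the theorem of Gordan and Noether on forms with vanishing Hessian \cite{GN}. The arguments with minors follow Flanders \cite{Fl62}.

\begin{lemma}\label{le:cone}
If $1\leq n\leq\min(4,p)$, then $K\neq\{0\}$.
\end{lemma}
\begin{proof}
For $a\neq0$, the form $H_x(a,\cdot)=B(a,\cdot)+T_a(x,\cdot)$ is nonzero for every $x$, by Theorem~\ref{th:hess}. So $T_a$ is singular, and $\det T_x$ is the zero polynomial.

Choose $a$ so that $T_a$ has maximal rank $\rho<n$. We may assume $\rho>0$. Let $J$ be the radical of $T_a$, let $U$ be a complement of $J$, and let $A$ be the matrix of $T_a$ on $U$. Take a nonzero $b\in J$ and any $x\in V$. The determinant of $s_0T_a+sT_x$ on $U\oplus\langle b\rangle$ is a form of degree $\rho+1\leq p$ that vanishes on $\F_p^2$, so it is zero. Put $s_0=1$. The coefficients of $s$ and $s^2$ give, in turn,
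\[T(x,b,b)=0,\qquad v_x^TA^{-1}v_x=0,\quad\mbox{where }v_x=T(x,b,\cdot)|_U.\]
The first identity holds for all $b\in J$, so $T(x,b,\cdot)$ vanishes on $J$. By the second, the vectors $v_x$ form a totally isotropic subspace of a nondegenerate space of dimension $\rho\leq3$. Hence $T_b$ has rank at most one.

If $T_b=0$, we are done. Otherwise $T_b=\kappa\,\ell\otimes\ell$, where $\kappa\neq0$ and $\ell$ is a nonzero linear form with $\ell(b)=0$. Write $\ker\ell=\langle b\rangle\oplus C$. In an adapted basis,
\[\det T_x=-\kappa^2\ell(x)^2\det(T_x|_C).\]
So the forms $T_x|_C$ are all singular, and $\dim C$ is $1$ or $2$. A linear space of singular symmetric matrices of order at most two has a common null vector $c\neq0$. Then $T(x,c,\cdot)$ vanishes on $\ker\ell$ for all $x$, so $T_c=\kappa'\ell\otimes\ell$ for some $\kappa'$. Thus $0\neq\kappa c-\kappa'b\in K$.\qed
\end{proof}

\begin{lemma}\label{le:struct}
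If $n\leq3$, then $\det H_x$ is constant. Suppose that $n=4$, $p\geq5$ and $f$ is not weakly regular. Then $K$ is a line $\langle e\rangle$, the form $\ell=B(e,\cdot)$ is nonzero, $\ell(e)=0$, and
\begin{equation}\label{eq:struct}
T(x,a,b)=\ell(x)R(a,b)\qquad(x\in V,\ a,b\in\ker\ell)
\end{equation}
for a symmetric bilinear form $R$ on $\ker\ell$ with radical $\langle e\rangle$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take a nonzero $e\in K$. Then $H_{x+e}=H_x$, and $H_x(e,\cdot)=\ell$ for all $x$, so $\ell\neq0$.

If $\ell(e)\neq0$, then $\det H_x=\ell(e)\det(H_x|_{\ker\ell})$ in an adapted basis. By Theorem~\ref{th:hess}, the restriction of $f$ to $\ker\ell$ is bent. So $\det H_x$ is constant by induction, which is excluded when $n=4$.

Let $\ell(e)=0$. Write $\ker\ell=\langle e\rangle\oplus Z$, and take $d$ with $\ell(d)=1$. In an adapted basis, $\det H_x=-\det(H_x|_Z)$. If $n\leq3$, this is an affine function of $x$ without zeros, so it is constant.

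It remains to treat $n=4$, where $\dim Z=2$. The restriction of $f$ to each coset $yd+Z$ is bent, with trilinear form $T|_Z$. Suppose that $T|_Z\neq0$. Lemma~\ref{le:cone} gives a nonzero $e'\in Z$ with $T(e',Z,Z)=0$. If $H_{yd}(e',e')\neq0$ for some $y$, splitting off $e'$ as above leaves a bent function of one variable. Its trilinear form is zero by Lemma~\ref{le:cone}, and so $T|_Z=0$, a contradiction. Hence $H_x(e',e')=0$ for all $x$. Then $\det H_x$ is always a square, contrary to Theorem~\ref{th:hess}(iii).

Therefore $T|_Z=0$, and (\ref{eq:struct}) holds with $R=T_d|_{\ker\ell}$. The function $\det H_x=-\det((B+\ell(x)R)|_Z)$ is nonconstant and has no zeros. It is thus not affine, so $R|_Z$ is nondegenerate. Finally, (\ref{eq:struct}) shows that any element of $K$ lies in $\ker\ell$ and in the radical of $R$.\qed
\end{proof}

\begin{theorem}\label{th:opt}
Non-weakly regular cubic bent functions on $\F_p^n$ exist if and only if $n\geq4$. For $p\geq5$, a cubic bent $(4,m)$-function with no weakly regular component exists if and only if $m\leq2$.
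\end{theorem}
\begin{proof}
The existence statements follow from Theorem~\ref{th:main}, by dropping output coordinates and adding squares of new variables. Nonexistence for $n\leq3$ follows from Lemma~\ref{le:struct} and Theorem~\ref{th:hess}.

It remains to exclude $m=3$ when $n=4$ and $p\geq5$. Suppose that such a function exists. Let $B^\lambda$ and $T^\lambda$ be the forms attached to its component indexed by $\lambda\in\F_p^3$. They depend linearly on $\lambda$. For $\lambda\neq0$, let $e_\lambda$ and $R^\lambda$ be as in Lemma~\ref{le:struct}.

We first show that all the lines $\langle e_\lambda\rangle$ coincide. Let $\lambda$ and $\mu$ be independent, and extend $v_1=e_\mu$ to a basis $v_1,\dots,v_4$ of $V$. For every $s\in\F_p$, the linear map $x\mapsto T^\mu_x+sT^\lambda_x$ has rank three. So
\[\bigwedge_{i=1}^4\big(T^\mu_{v_i}+sT^\lambda_{v_i}\big),\]
a polynomial in $s$ of degree at most four, is zero. Its coefficient of $s$ shows that $T^\lambda_{e_\mu}=T^\mu_v$ for some $v$. Hence
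\begin{equation}\label{eq:sing}
T^\lambda(e_\mu,e_\mu,\cdot)=0,
\end{equation}
and this also holds trivially for proportional $\lambda$ and $\mu$.

Fix $\lambda$, and consider the solutions of $T^\lambda(a,a,\cdot)=0$ as projective points of $V/\langle e_\lambda\rangle$. By (\ref{eq:struct}), those in $\ker\ell$ are isotropic for $R^\lambda$, so there are at most two. For $a=d+z$ with $\ell(d)=1$ and $z\in\ker\ell$, the equations
\[T^\lambda(d,d,c)+2R^\lambda(z,c)=0\qquad(c\in\ker\ell)\]
determine $z$ modulo $e_\lambda$. So there are at most three such points, and by (\ref{eq:sing}) there are at most $3p+1$ distinct lines $\langle e_\mu\rangle$.

On the other hand, the subspaces $\{\lambda:T^\lambda_e=0\}$ attached to these lines cover $\F_p^3$ and meet pairwise in $\{0\}$. If none is the whole space, at most one is a plane, and there are at least $p^2+1>3p+1$ of them. So all the $e_\lambda$ can be taken equal to one vector $e$.

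Put $\bar V=V/\langle e\rangle$. The linear map $\lambda\mapsto\ell_\lambda=B^\lambda(e,\cdot)$ is injective, hence a bijection onto the dual of $\bar V$. So $T^\lambda=\ell_\lambda\circ\mathcal T$ for a symmetric trilinear map $\mathcal T:\bar V^3\to\bar V$. By (\ref{eq:struct}), every linear form that vanishes at $a$ also vanishes at $\mathcal T(a,a,a)$. The coordinates $P_i$ of $\mathcal T(a,a,a)$ therefore satisfy $a_iP_j=a_jP_i$ at all points. Having degree $4\leq p$, these are polynomial identities. Thus $\mathcal T(a,a,a)=\sigma(a)a$ for a quadratic form $\sigma$.

Differentiate this identity in a direction $x$ with $\ell_\lambda(x)=1$, and apply $\ell_\lambda$. For $a\in\ker\ell_\lambda$ we get $3R^\lambda(a,a)=\sigma(a)$. Hence $\sigma$ is nondegenerate on every plane of $\bar V$. But a ternary quadratic form over $\F_p$ has a zero $a\neq0$, and it is degenerate on a plane through $a$ orthogonal to $a$. This contradiction completes the proof.\qed
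\end{proof}

\begin{remark}
Two questions remain open. The first is whether a bent $(n,m)$-function with $m>n/2$ can have no weakly regular component at all. Theorem~\ref{th:opt} excludes this only for cubic functions with $n\leq3$, or with $n=4$ and $p\geq5$. The second is whether non-weakly regular components can occur when $m>3n/4$, and in particular for planar functions, where $m=n$.
\end{remark}

\end{document}
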